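\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[square]{natbib}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Fib}{\mathbf{Fib}}
\newcommand{\SpFib}{\mathbf{SpFib}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ch}{ch}
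\DeclareMathOperator{\Fac}{Fac}

\begin{document}

\title{Comonads for marked and internal fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the comonadicity of Grothendieck fibrations extends. We take as base an object $B$ of any finitely complete 2-category, ask for cartesian liftings of marked arrows only, and give a necessary and sufficient condition for the cloven and the split fibrations to be the pseudo and the strict coalgebras of a lax idempotent 2-comonad. In $\Cat$, the condition is a weak form of pullback stability of the marked arrows. We prove that such markings classify the pullback-preserving colax idempotent 2-monads on $\Cat/B$ whose algebras are coalgebras. For fibrations of categories internal to any category with finite limits, the condition is that the codomain map of the base be exponentiable. We also construct the right adjoint splitting in cases where there is no comonad, and show that it can fail to exist for internal categories.
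\end{abstract}

\maketitle

\section{Introduction}

The algebraic view of fibrations goes back to the free split fibration of \citet{Gray}. \citet{Street} turned it into a definition that makes sense in any finitely complete 2-category $\K$: a fibration over $B$ is a pseudo-algebra for the colax idempotent 2-monad $M$ on $\K/B$ that sends $F$ to the comma object $B/F$. For $\K=\Cat$, the comparison with cloven fibrations is worked out by \citet[Chapter~9]{JY}, and over a varying base by \citet{LNT}.

\citet*[Theorem~3.4]{EMRS} discovered that in $\Cat$ the same structure is also coalgebraic. The 2-functor $M$ has a right 2-adjoint $N$, which is a lax idempotent 2-comonad on $\Cat/B$. Its pseudo-coalgebras are the cloven fibrations and its strict coalgebras are the split ones. From this they derive the cofree fibration on a functor and the right adjoint splitting of \citet{Giraud71}.

There are related results in higher dimensions. \citet{RV} prove that cartesian fibrations of quasi-categories are comonadic over their families of fibres. \citet*{AHM} construct cofree fibrations of $(\infty,2)$-categories, as well as free fibrations in which only specified cells of the base have liftings. Lax idempotency in that setting is developed by \citet{AB}. We know of no earlier necessary and sufficient condition for comonadicity, either when only some arrows have liftings or when $\Cat$ is replaced by another 2-category. The purpose of this paper is to give such conditions. We work with strict 2-categories throughout and make no claim about higher ones.

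We equip an object $B$ of a finitely complete 2-category with a \emph{marking} $W$, which specifies the arrows to be lifted. Our first result is that the theorem of \citet{EMRS} holds for $W$-fibrations if and only if the codomain 1-cell from marked arrows to $B$ is exponentiable (Theorem~\ref{thm:criterion}). Sufficiency is their argument. The main results of the paper make the criterion explicit and show that, over a category, it exhausts an intrinsically defined class of 2-monads.

In $\Cat$, the comonad exists exactly when $W$ satisfies an elementary condition that we call \emph{stability}. If the condition fails, then cofree $W$-fibrations do not exist even in the bicategorical sense (Theorem~\ref{thm:stable}). When $B$ has pullbacks, stability says that every pullback of a marked arrow is a retract of a marked arrow. We then prove a converse in which no fibration is mentioned in the hypotheses. A pullback-preserving colax idempotent 2-monad on $\Cat/B$ has comonadic algebras if and only if it is the 2-monad for $W$-fibrations for a stable marking $W$, and $W$ is unique up to isomorphism (Theorem~\ref{thm:classification}). The theorem of \citet{EMRS} is the case where all arrows are marked. The classification does not survive without preservation of pullbacks (Remark~\ref{rem:nonlinear}), but their comonad is still initial among all lax idempotent 2-comonads on $\Cat/B$ that have a left 2-adjoint (Proposition~\ref{prop:terminal}).

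For a category $B$ internal to a category $\E$ with finite limits, we prove that fibrations over $B$ are comonadic if and only if the single arrow $\cod\colon B_1\to B_0$ is exponentiable in $\E$ (Theorem~\ref{thm:internal}). For extensive $\E$, this happens for all $B$ exactly when $\E$ is locally cartesian closed. The closest earlier results are the comonadicity of internal presheaves in a topos \citep[Section~V.7]{MM} and the study of exponentiable internal functors by \citet[Theorem~2.16]{SV}, where $\E$ is cartesian closed. Theorem~\ref{thm:internal} assumes neither closedness nor colimits.

Finally, the right adjoint splitting needs less than the comonad. It exists as soon as the codomain map on marked arrows is exponentiable in $\E$, and this is also necessary when $\E$ is extensive or pointed (Theorem~\ref{thm:splitting}). In particular it exists for every marking of an ordinary category, stable or not.

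\subsection*{Outline of the paper}

Section~\ref{sec:monad} introduces markings and their 2-monads.

Section~\ref{sec:comonad} proves the general criterion for comonadicity and translates it, in $\Cat$, into stability.

Section~\ref{sec:classification} contains the classification theorem.

Section~\ref{sec:internal} decides when internal functors have cofree fibrations.

Section~\ref{sec:splitting} treats the two splittings.

\section{A colax idempotent monad for marked fibrations}\label{sec:monad}

In this section, we set up marked fibrations and identify them with pseudo-algebras. The material adapts \citet{Street} and \citet[Section~2]{EMRS}; for free marked fibrations of higher categories, see \citet{AHM}. We give proofs because we need isomorphisms of 2-categories over an arbitrary $\K$.

Let $\K$ be a 2-category with finite strict 2-limits and $B$ an object of $\K$. The slice $\K/B$ is the strict one, so its 2-cells are \emph{vertical}: they lie over identities. We write $\one$ for its terminal object $1_B$, and $\Sigma_s$ for postcomposition with a 1-cell $s$.

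We argue with generalised elements. An \emph{object} or \emph{arrow} of $A$ at stage $X$ is an object or arrow of $\K(X,A)$. An arrow $k$ of $A$ at stage $X$ is \emph{cartesian} for $F\colon A\to B$ if $kx$ is cartesian for the functor $\K(Y,F)$, for every $x\colon Y\to X$.

\begin{definition}[Kock, Z\"oberlein]\label{def:kz}
A 2-monad $(T,\mu,\eta)$ is \emph{colax idempotent} if there is a modification $\delta\colon\eta T\to T\eta$ such that $\delta\eta$ and $\mu\delta$ are identities. A 2-comonad $(N,\mu',\eta')$ is \emph{lax idempotent} if there is a modification $\delta'\colon N\eta'\to\eta'N$ such that $\eta'\delta'$ and $\delta'\mu'$ are identities.
\end{definition}

For the equivalence with the definition by adjunctions used in \citep{EMRS}, see \citep{Kock,KL}.

\begin{definition}\label{def:marking}
A \emph{marking} $W$ of $B$ consists of a category $s,t\colon P\to B$ internal to $\K$, with object of objects $B$, and an identity-on-objects internal functor from it to $\dom,\cod\colon B^\two\to B$ whose component $P\to B^\two$ is representably fully faithful. The \emph{maximal} marking has $P=B^\two$.
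\end{definition}

Thus an object $w$ of $P$, called a \emph{marked arrow}, has an underlying arrow $\bar w\colon sw\to tw$ of $B$. Marked arrows have identities $1_b$ and composites $w'w$, and $w\mapsto\bar w$ preserves them. An arrow $w\to w'$ of $P$ is a pair $(u,v)$ of arrows of $B$ with $v\bar w=\bar w'u$.

\begin{remark}\label{rem:marking}
In $\Cat$, a marking amounts to an identity-on-objects functor $W\to B$: the objects of $P$ are the arrows of $W$, and full faithfulness determines the rest. Any class of arrows containing the identities and closed under composition is an example, but $W\to B$ need not be faithful. The same description applies to internal categories.
\end{remark}

Fix a marking $W$ and put
\[M=M_W=\Sigma_s\,t^*\colon\K/B\longrightarrow\K/B.\]
For $F\colon A\to B$, we write $MA$ for the domain of $MF$, and we use the same convention for other endo-2-functors. The objects of $MA$ are the pairs $(w,a)$ with $tw=Fa$. Its arrows $(u,k)\colon(w,a)\to(w',a')$ are the pairs with $Fk\circ\bar w=\bar w'u$, and $MF(u,k)=u$. Iterating, $M^2A$ has objects $(w,w',a)$ and arrows $(u,u',k)$.

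\begin{proposition}\label{prop:monad}
The formulas $\eta(a)=(1_{Fa},a)$ and $\mu(w,w',a)=(w'w,a)$ make $M_W$ a colax idempotent 2-monad. It preserves pullbacks.
\end{proposition}
\begin{proof}
On arrows, $\eta(k)=(Fk,k)$ and $\mu(u,u',k)=(u,k)$. The monad laws are the category laws of $W$. Define
\[\delta_{w,a}=(1,\bar w,1)\colon(1,w,a)\longrightarrow(w,1,a).\]
Naturality at $(u,k)\colon(w,a)\to(w',a')$ is the equation $Fk\circ\bar w=\bar w'u$. These arrows are vertical and are preserved by $M^2H$ for every 1-cell $H$ over $B$, so $\delta$ is a modification. Clearly $\delta\eta$ and $\mu\delta$ are identities. Both $t^*$ and $\Sigma_s$ preserve pullbacks.
\end{proof}

\begin{definition}
A \emph{$W$-cleavage} of $F\colon A\to B$ is a 1-cell $\alpha\colon MF\to F$ in $\K/B$, written $(w,a)\mapsto w^*a$, together with a cartesian 2-cell $\chi_{w,a}\colon w^*a\to a$ over $\bar w$. It is \emph{split} if $\chi_{1,a}=1_a$ and $\chi_{w'w,a}=\chi_{w',a}\,\chi_{w,w'^*a}$.

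The 2-category $\Fib_W(B)$ of \emph{cloven $W$-fibrations} has as objects the 1-cells into $B$ equipped with a $W$-cleavage, and as 1-cells the $H$ over $B$ with $H\chi$ cartesian. In $\SpFib_W(B)$ the cleavages are split and the 1-cells satisfy $H\chi_{w,a}=\chi_{w,Ha}$. In both, the 2-cells are those of $\K/B$.
\end{definition}

For the maximal marking in $\Cat$, these are the 2-categories of cloven and split Grothendieck fibrations considered in \citep{EMRS}.

\begin{theorem}\label{thm:algebras}
There is an isomorphism over $\K/B$ between $\Fib_W(B)$ and the 2-category of pseudo-algebras and pseudo-morphisms for $M_W$. It restricts to an isomorphism between $\SpFib_W(B)$ and the 2-category of strict algebras and strict morphisms.
\end{theorem}
\begin{proof}
A pseudo-algebra consists of $\alpha\colon MF\to F$, again written $(w,a)\mapsto w^*a$, and invertible vertical 2-cells
\[\iota_a\colon a\to1^*a,\qquad\gamma_{w,w',a}\colon w^*w'^*a\to(w'w)^*a.\]
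They satisfy an associativity axiom and the unit axioms
\[\gamma_{1,w,a}\,\iota_{w^*a}=1=\gamma_{w,1,a}\,\alpha(1,\iota_a).\]
Using the arrow $(\bar w,1)\colon(w,a)\to(1,a)$, define a 2-cell over $\bar w$ by
\begin{equation}\label{eq:chi}
\chi_{w,a}=\iota_a^{-1}\,\alpha(\bar w,1).
\end{equation}

We show that $\chi_{w,a}$ is cartesian. Given $k\colon x\to a$ with $Fk=\bar wu$, we have an arrow $(u,k)\colon(1,x)\to(w,a)$, and we put $\langle u,k\rangle=\alpha(u,k)\,\iota_x$. This lies over $u$, and $\chi_{w,a}\langle u,k\rangle=k\,\chi_{1,x}\,\iota_x=k$ by naturality of $\chi$. If $h$ lies over $u$ and $\chi_{w,a}h=k$, then $\langle u,k\rangle=\langle1,\chi_{w,a}\rangle h$ by naturality of $\iota$. So uniqueness follows once $\langle1,\chi_{w,a}\rangle=1$. Naturality of $\gamma$ at $\delta_{w,a}$ and the second unit axiom give
\[\gamma_{1,w,a}=\gamma_{w,1,a}\,\alpha(1,\iota_a\chi_{w,a})=\alpha(1,\chi_{w,a}).\]
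Precomposing with $\iota_{w^*a}$, the first unit axiom gives $\langle1,\chi_{w,a}\rangle=1$.

Next, we have
\begin{equation}\label{eq:gamma}
\iota_a=\chi_{1,a}^{-1},\qquad\chi_{w'w,a}\,\gamma_{w,w',a}=\chi_{w',a}\,\chi_{w,w'^*a}.
\end{equation}
The first equation is immediate. The two sides of the second are 2-cells into the projection $M^2A\to A$, and this projection sends $(\bar w'\bar w,\bar w',1)\colon(w,w',a)\to(1,1,a)$ to an identity. By naturality it suffices to compare them at $(1,1,a)$, where they agree by the first unit axiom.

Conversely, given a $W$-cleavage, \eqref{eq:gamma} defines unique invertible vertical 2-cells $\iota$ and $\gamma$. The two sides of each pseudo-algebra axiom are vertical and become equal after composition with $\chi$, so they are equal. Naturality of $\chi$ at $(\bar w,1)$ is \eqref{eq:chi}. Hence the two constructions are mutually inverse, and \eqref{eq:gamma} shows that strict algebras correspond to split cleavages.

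A pseudo-morphism is a 1-cell $H$ over $B$ with an invertible vertical 2-cell $\varphi_{w,a}\colon w^*Ha\to Hw^*a$ compatible with $\iota$ and $\gamma$. Compatibility with $\iota$ is the case $w=1$ of
\[H\chi_{w,a}\circ\varphi_{w,a}=\chi_{w,Ha},\]
and the general case follows by naturality at $(\bar w,1)$. So $H\chi$ is cartesian and $\varphi$ is determined by $H$. Conversely, if $H\chi$ is cartesian, the equation defines $\varphi$. Its axioms, and its compatibility with any 2-cell of $\K/B$, are again checked after composition with a cartesian arrow. Finally, $\varphi$ is an identity exactly when $H\chi_{w,a}=\chi_{w,Ha}$.
\end{proof}

\section{A lax idempotent comonad for marked fibrations}\label{sec:comonad}

In this section, we characterise the markings whose fibrations are coalgebras, first in an arbitrary $\K$ and then in $\Cat$.

\begin{definition}
A marking $W$ is \emph{comonadic} if there are a lax idempotent 2-comonad on $\K/B$ and an isomorphism over $\K/B$ between its 2-category of pseudo-coalgebras and $\Fib_W(B)$, which restricts to an isomorphism between its 2-category of strict coalgebras and $\SpFib_W(B)$.
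\end{definition}

In these terms, \citet[Theorem~3.4]{EMRS} prove that the maximal marking of a category is comonadic.

A 1-cell $t\colon P\to B$ is \emph{exponentiable} if $t^*\colon\K/B\to\K/P$ has a right 2-adjoint $\Pi_t$. The next lemma is the 2-dimensional form of a standard argument, see \citep{Niefield}. It applies in particular to categories, seen as locally discrete 2-categories.

\begin{lemma}\label{lem:span}
For any $s,t\colon P\to B$, the 2-functor $S=\Sigma_st^*$ has a right 2-adjoint if and only if $t$ is exponentiable.
\end{lemma}
\begin{proof}
If $t$ is exponentiable, then $S\dashv\Pi_ts^*$. Conversely, let $S\dashv N$ and let $z\colon\one\to N(s)$ be the transpose of $S\one\cong s$. Regard $q\colon Z\to P$ as a 1-cell $sq\to s$ of $\K/B$, and let $\Pi_tq$ be the pullback of $Nq$ along $z$. By transposition, $(\K/B)(F,\Pi_tq)$ is 2-naturally isomorphic to the fibre of
\[q\circ-\colon(\K/B)(SF,sq)\longrightarrow(\K/B)(SF,s)\]
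over the projection $t^*F$. This fibre is $(\K/P)(t^*F,q)$.
\end{proof}

\begin{theorem}\label{thm:criterion}
For a marking $W$ of an object $B$ of $\K$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $W$ is comonadic;
\item the forgetful 2-functor $U\colon\SpFib_W(B)\to\K/B$ has a right 2-adjoint;
\item $M_W$ has a right 2-adjoint;
\item $t\colon P\to B$ is exponentiable.
\end{enumerate}
In that case the 2-comonad is $N_W=\Pi_ts^*$, and $N_WF$ is the cofree split $W$-fibration on $F$.
\end{theorem}
\begin{proof}
Cofree coalgebras give (i)$\Rightarrow$(ii). By Theorem~\ref{thm:algebras}, $M$ is the composite of $U$ with its left 2-adjoint, which gives (ii)$\Rightarrow$(iii). Lemma~\ref{lem:span} gives (iii)$\Leftrightarrow$(iv).

For (iii)$\Rightarrow$(i) we follow \citet{EMRS}, who build on \citet{EM} and \citet{Lauda}. Let $M\dashv N$. Transposition gives 2-natural isomorphisms of categories
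\[(-)^\flat\colon(\K/B)(M^nF,G)\cong(\K/B)(F,N^nG).\]
Let $\eta'\colon N\to1$ and $\mu'\colon N\to N^2$ be the mates of $\eta$ and $\mu$. Precomposition with $\eta$, $\mu$, $\eta M$, $M\eta$, $\mu M$, $M\mu$ corresponds respectively to postcomposition with $\eta'$, $\mu'$, $N\eta'$, $\eta'N$, $N\mu'$, $\mu'N$. So $(N,\mu',\eta')$ is a 2-comonad, and the mate of $\delta$ shows that it is lax idempotent.

For 1-cells $f\colon M^mF\to G$ and $g\colon M^nG\to G'$, and likewise for 2-cells between such 1-cells, we have
\[(g\circ M^nf)^\flat=N^m(g^\flat)\circ f^\flat.\]
Therefore transposition carries the data and axioms of pseudo-algebras, their pseudo-morphisms and their 2-cells bijectively to those for pseudo-coalgebras. It respects composition, and it preserves and reflects identity 2-cells. Now apply Theorem~\ref{thm:algebras}.
\end{proof}

For the rest of the section $\K=\Cat$, and we make condition (iv) explicit. A connected category is understood to be non-empty.

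\begin{definition}\label{def:stable}
Consider a commutative square $vh=\bar w'u$ in $B$, with $w'$ marked. Let $\Fac(h,u;v,w')$ be the category whose objects are the commutative diagrams
\[\begin{tikzcd}[column sep=large]
c\ar[r,"u_1"]\ar[dr,"h"']\ar[rr,bend left=28,"u"]&d\ar[r,"u_2"]\ar[d,"\bar w"]&c'\ar[d,"\bar w'"]\\
&m\ar[r,"v"']&b'
\end{tikzcd}\]
with $w$ marked. An arrow $(w,u_1,u_2)\to(w'',u_1'',u_2'')$ is an arrow $r$ of $B$ with $\bar w''r=\bar w$, $ru_1=u_1''$ and $u_2''r=u_2$. The marking is \emph{stable} if all these categories are connected.
\end{definition}

We use the following result of \citet{Giraud64} and \citet{Conduche}.

\begin{theorem}[Giraud, Conduch\'e]\label{thm:conduche}
For a functor $t\colon P\to B$, the functor $t^*$ has a right adjoint if and only if the following holds. For every arrow $k$ of $P$ and every factorisation $tk=v_2v_1$, the factorisations $k=k_2k_1$ with $tk_i=v_i$ form a connected category, whose arrows are the vertical arrows between the middle objects that commute with the factors.
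\end{theorem}

Since $t^*$ preserves copowers by $\two$, such a right adjoint is automatically a right 2-adjoint.

\begin{theorem}\label{thm:stable}
For a marking $W$ of a category $B$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $W$ is stable;
\item $W$ is comonadic;
\item the forgetful 2-functor $\Fib_W(B)\to\Cat/B$ has a right biadjoint.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). For an arrow $(u,v_2v_1)\colon w_0\to w'$ of $P$, the category of factorisations in Theorem~\ref{thm:conduche} is $\Fac(v_1\bar w_0,u;v_2,w')$. So $t$ is exponentiable and Theorem~\ref{thm:criterion} applies.

(ii)$\Rightarrow$(iii). For any 2-comonad, cofree coalgebras provide a right biadjoint to the forgetful 2-functor from pseudo-coalgebras.

(iii)$\Rightarrow$(i). Dually, free algebras provide a left biadjoint to $\Fib_W(B)\to\Cat/B$. So $M$ is a composite of left biadjoints and preserves bipushouts.

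Fix a square $vh=\bar w'u$ as in Definition~\ref{def:stable}. Let $C=\{0\to1\to2\}$ lie over $B$ by means of $h$ and $v$. It is the pushout of its full subcategories $C_{01}$ and $C_{12}$ along $C_1$. Form also the pushout
\[Q=MC_{01}+_{MC_1}MC_{12}\]
in $\Cat/B$. Both pushouts are taken along functors that are injective on objects. Restriction along such a functor is an isofibration between hom-categories of $\Cat/B$, since a vertical isomorphism can be extended by identities. A pullback along an isofibration is a bipullback \citep{JS}. Hence both pushouts are bipushouts, and the comparison $Q\to MC$ is an equivalence.

The category $Q$ has the same objects as $MC$. An arrow of $Q$ from an object over $0$ to an object over $2$ is an equivalence class of composable pairs with middle object in $MC_1$. The equivalence is generated by moving an arrow of $MC_1$ from one factor to the other. Therefore the preimages in $Q$ of the arrow
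\[(u,0\to2)\colon(1_c,0)\longrightarrow(w',2)\]
of $MC$ are the connected components of $\Fac(h,u;v,w')$. Since $Q\to MC$ is fully faithful, there is exactly one.
\end{proof}

\begin{corollary}\label{cor:pullback}
Suppose that $B$ has pullbacks of marked arrows along arbitrary arrows. Then $W$ is comonadic if and only if every such pullback $h_0\colon c_0\to m$ is a retract in $B/m$ of $\bar w$ for some marked $w$.
\end{corollary}
\begin{proof}
Let $vh_0=\bar w'u_0$ be a pullback square. Given an object $(w,u_1,u_2)$ of $\Fac(h_0,u_0;v,w')$, the cone $(\bar w,u_2)$ induces $r\colon d\to c_0$ with $h_0r=\bar w$ and $ru_1=1$. So $h_0$ is a retract of $\bar w$.

Conversely, let $i\colon h_0\to\bar w$ and $r\colon\bar w\to h_0$ in $B/m$ satisfy $ri=1$. Let $(h,u)$ be any cone over $v$ and $\bar w'$, with induced arrow $k\colon c\to c_0$. Then $(w,ik,u_0r)$ is an object of $\Fac(h,u;v,w')$. Every object $(w'',u_1'',u_2'')$ maps to it by $ik''$, where $k''$ is induced by the cone $(\bar w'',u_2'')$. So the category is connected.
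\end{proof}

\begin{remarks}\label{rem:examples}
(a) The right class of an orthogonal factorisation system is stable, whether or not $B$ has pullbacks. Indeed, factorise $h=\bar wu_1$ and let $u_2$ be the diagonal filler of $u_1$ against $\bar w'$. By orthogonality, the result is initial in $\Fac(h,u;v,w')$. Marking all arrows gives the theorem of \citet{EMRS}. Marking the isomorphisms shows that cloven isofibrations are comonadic.

(b) In a category with pullbacks, the monomorphisms form a comonadic marking. The strong epimorphisms do so if and only if they are stable under pullback, because $h_0$ is a strong epimorphism whenever $h_0r$ is.

(c) In $B=\{0\to1\to2\}$, mark the identities and $0\to2$. The pullback of $0\to2$ along $1\to2$ is $0\to1$, which is not a retract of a marked arrow. So this marking is not comonadic.
\end{remarks}

\section{Recovering the marking from the monad}\label{sec:classification}

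In this section, we start from an abstract 2-monad on $\Cat/B$ and reconstruct a stable marking. The first step is a representation lemma in the spirit of the Eilenberg--Watts theorem; compare the treatment of strong natural transformations by \citet{GK}.

Write $\Sigma\colon\Cat/B\to\Cat$ for the domain 2-functor. The copower $C\cdot F$ of $F\colon A\to B$ by a category $C$ is the composite $C\times A\to A\to B$.

\begin{lemma}\label{lem:watts}
Let $S\colon\Cat/B\to\Cat/B$ be a 2-functor that preserves copowers.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is exactly one 2-natural transformation $\tau^S\colon\Sigma S\to\Sigma$.
\item If $S$ preserves pullbacks, then $S\cong\Sigma_st^*$, where $s\colon P\to B$ is $S\one$ and $t=\tau^S_{\one}$.
\item Every 2-natural transformation $\Sigma_st^*\to\Sigma_{s'}t'^*$ is induced by a unique map of spans.
\end{enumerate}
\end{lemma}
\begin{proof}
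(a) Let $s\colon P\to B$ be $S\one$. We identify $S(C\cdot\one)$ with $C\cdot s$, 2-naturally in $C$. For $F\colon A\to B$, the graph $g_F=(1,F)\colon A\to A\times B$ is a 1-cell $F\to A\cdot\one$, 2-natural in $F$. Define $\tau_F$ as the first component of $Sg_F\colon SA\to A\times P$. It is 2-natural in $F$.

Any 2-natural $\theta\colon\Sigma S\to\Sigma$ commutes with the comparison maps for copowers, so $\theta_{A\cdot\one}=A\times\theta_{\one}$. Naturality at $g_F$ then reads $g_F\theta_F=(A\times\theta_{\one})\,Sg_F$. Its first component is $\theta_F=\tau_F$.

(b) The square on the left is a pullback in $\Cat/B$, and $S$ sends it to the square on the right.
\[\begin{tikzcd}
F\ar[r,"g_F"]\ar[d,"!"']&A\cdot\one\ar[d,"F\cdot\one"]\\
\one\ar[r,"g_{\one}"']&B\cdot\one
\end{tikzcd}\qquad\qquad
\begin{tikzcd}
SA\ar[r,"Sg_F"]\ar[d,"S!"']&A\times P\ar[d,"F\times P"]\\
P\ar[r,"{(t,1)}"']&B\times P
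\end{tikzcd}\]
Here the second component of $Sg_{\one}$ is the identity because $g_{\one}$ is a section of $B\cdot\one\to\one$. The right-hand square is a pullback precisely when $(S!,\tau_F)\colon SA\to P\times_BA$ is invertible. This functor is over $B$ and is 2-natural in $F$.

(c) The 2-functors $\Sigma_st^*$ preserve copowers, and for them $\tau$ is the projection $(p,a)\mapsto a$. By uniqueness in (a), a 2-natural $\theta$ commutes with these projections. Together with naturality at $F\to\one$, this gives $\theta_F(p,a)=(\theta_{\one}p,a)$ and $t'\theta_{\one}=t$.
\end{proof}

\begin{proposition}\label{prop:linear}
A colax idempotent 2-monad $T$ on $\Cat/B$ that preserves copowers and pullbacks is isomorphic to $M_W$ for a marking $W$, which is unique up to isomorphism.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:watts} we may take $T=\Sigma_st^*$, with unit and multiplication induced by maps of spans $e\colon B\to P$ and $P\times_BP\to P$. We write the latter as $(p,p')\mapsto p'\odot p$, where $tp=sp'$. The monad laws say that this is a category internal to $\Cat$. We show that $\delta$ provides the binding cells of a companion for each $p$, and then use the usual calculus of connections and companions \citep{BS,GP}.

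Let $p$ be an object of $P$ with $sp=c$ and $tp=b$. The component of $\delta_{\one}$ at $p$ is a vertical arrow $(e_c,p)\to(p,e_b)$ of $P\times_BP$. It is therefore a pair
\[\lambda_p\colon e_c\to p,\qquad\rho_p\colon p\to e_b,\qquad\text{with }s\lambda_p=1_c\text{ and }t\lambda_p=s\rho_p.\]
Put $\bar p=t\lambda_p\colon c\to b$. From $\mu\delta=1$ we get $\rho_p\odot\lambda_p=1_p$, and hence $t\rho_p=1_b$. From $\delta\eta=1$ we get $\overline{e_c}=1_c$.

Let $\theta\colon p\to p'$ be an arrow of $P$ with $s\theta=u$ and $t\theta=v$. Naturality of $\delta_{\one}$ gives
\[\theta\lambda_p=\lambda_{p'}e_u,\qquad\rho_{p'}\theta=e_v\rho_p.\]
Applying $t$ to the first equation, we find $v\bar p=\bar p'u$. So $p\mapsto\bar p$ and $\theta\mapsto(u,v)$ define a functor $j\colon P\to B^\two$. By the interchange law,
\[\theta=(\rho_{p'}\odot\lambda_{p'})(\theta\odot e_u)=(\rho_{p'}\theta)\odot(\lambda_{p'}e_u)=(e_v\rho_p)\odot(\lambda_{p'}e_u).\]
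Thus $j$ is faithful. For any $(u,v)$ with $v\bar p=\bar p'u$, the last expression is defined and is an arrow $p\to p'$ sent by $j$ to $(u,v)$. Thus $j$ is full.

If $tp=sp'$, the arrow $1_{p'}\odot\rho_p\colon p'\odot p\to p'$ is sent by $j$ to $(\bar p,1)$, so $\overline{p'\odot p}=\bar p'\bar p$. Hence $j$ preserves $e$ and $\odot$ on objects. It then does so on arrows, because parallel arrows of $B^\two$ are determined by their two components. So $j$ is a marking $W$, and $T=M_W$.

By Lemma~\ref{lem:watts}(c), an isomorphism $M_W\cong M_{W'}$ of 2-monads comes from an isomorphism $\phi\colon P\to P'$ of internal categories that is the identity on $B$. It sends $(\bar w,1)\colon w\to1_{tw}$ to an arrow $(\bar w,1)\colon\phi w\to1_{tw}$. Hence $\overline{\phi w}=\bar w$, and $\phi$ is an isomorphism of markings.
\end{proof}

\begin{theorem}\label{thm:classification}
Let $T$ be a colax idempotent 2-monad on $\Cat/B$ that preserves pullbacks. The following are equivalent:
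\begin{enumerate}[label=\textup{(\roman*)}]
\item the 2-categories of pseudo and strict $T$-algebras are isomorphic over $\Cat/B$ to those of pseudo and strict coalgebras for a lax idempotent 2-comonad;
\item the forgetful 2-functor from strict $T$-algebras has a right 2-adjoint;
\item $T\cong M_W$ for a stable marking $W$ of $B$.
\end{enumerate}
The assignment $W\mapsto M_W$ is a bijection between isomorphism classes of stable markings and isomorphism classes of such 2-monads satisfying \textup{(i)}.
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). If (ii) holds, then $T$ is a composite of left 2-adjoints, so it preserves copowers. By Proposition~\ref{prop:linear}, $T\cong M_W$ for some marking $W$. This marking is comonadic by Theorem~\ref{thm:criterion}, hence stable by Theorem~\ref{thm:stable}. Theorems~\ref{thm:algebras} and~\ref{thm:stable} show that (iii) implies (i). The last assertion follows from Propositions~\ref{prop:monad} and~\ref{prop:linear}.
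\end{proof}

\begin{remark}\label{rem:nonlinear}
Preservation of pullbacks cannot be omitted. Let $B=\{0\to1\to2\}$, and let $i\colon B'\to B$ be the inclusion of $\{1\to2\}$, which is exponentiable by Theorem~\ref{thm:conduche}. Let $M'$ be the 2-monad of the maximal marking of $B'$. Define $T$ as the pointwise pushout of
\[\mathrm{Id}\longleftarrow\Sigma_ii^*\xrightarrow{\ \Sigma_i\eta i^*\ }\Sigma_iM'i^*.\]
These three 2-functors have right 2-adjoints, and their pointwise pullback is right 2-adjoint to $T$. Since $i^*$ preserves pushouts and $i^*\Sigma_i\cong\mathrm{Id}$, we have $i^*T\cong M'i^*$. So $T^n$ is the analogous pushout with $M'^n$ in place of $M'$. The $\eta$, $\mu$ and $\delta$ of $M'$ therefore make $T$ a colax idempotent 2-monad. It satisfies (i), by the transposition argument in the proof of Theorem~\ref{thm:criterion}.

The domain of $T\one$ is a chain $0\to1\to x\to2$, where $x$ is the new object over $1$, and $\tau_{\one}x=2$. For $A=\{0\to2\}$, the category $TA$ is $0\to2\leftarrow x$. It lacks the arrow $0\to x$ that Lemma~\ref{lem:watts}(b) would require. So $T$ does not preserve pullbacks and is not of the form $M_W$.
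\end{remark}

Even in this larger class, Grothendieck fibrations occupy the extreme position. Morphisms of 2-monads and of 2-comonads are understood to be strict.

\begin{proposition}\label{prop:terminal}
The 2-monad $M$ of the maximal marking is terminal among the colax idempotent 2-monads on $\Cat/B$ that preserve copowers. Consequently its right 2-adjoint $N$ is initial among the lax idempotent 2-comonads on $\Cat/B$ that have a left 2-adjoint.
\end{proposition}
\begin{proof}
Let $T$ be such a 2-monad and put $\tau=\tau^T$. Uniqueness in Lemma~\ref{lem:watts}(a) gives $\tau_F\eta_F=1$ and $\tau_F\mu_F=\tau_F\tau_{TF}=\tau^{T^2}_F$. Applying $\tau_{TF}$ to $\delta_F$, we get arrows $\rho_z\colon z\to\eta\tau z$ of $TA$, natural in $z$ and preserved by each $TH$. They satisfy $\tau\rho_z=1$ and $\rho_{\eta a}=1$.

Let $n$ be $1$ or $2$, and let $\eta^n\colon\mathrm{Id}\to T^n$ be the iterated unit. We claim that at most one 2-natural $\theta\colon T^n\to M$ satisfies $\theta\eta^n=\eta^M$. By Lemma~\ref{lem:watts}(a), $\theta_F(z)=(\sigma_z,\tau^{T^n}z)$ for a natural transformation $\sigma\colon T^nF\to F\tau^{T^n}$, and the condition says that $\sigma\eta^n=1$. Every object $z$ of $T^nA$ has an arrow $r_z\colon z\to\eta^n\tau^{T^n}z$ sent by $\tau^{T^n}$ to an identity. For $n=1$ take $\rho_z$. For $n=2$ take $\eta_{TF}(\rho_{\tau_{TF}z})\circ\rho_z$, where $\rho_z$ is formed for $TF$ in place of $F$. Naturality of $\sigma$ forces $\sigma_z=(T^nF)(r_z)$, which proves the claim.

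For $n=1$, the formula $\sigma_z=(TF)(\rho_z)$ does define a 2-natural $\theta\colon T\to M$ with $\theta\eta=\eta^M$. The claim for $n=2$ gives $\theta\mu=\mu^M\circ\theta M\circ T\theta$. So $\theta$ is the unique morphism of 2-monads $T\to M$. The second assertion follows by taking mates, since left 2-adjoints preserve copowers.
\end{proof}

\section{The cofree fibration on an internal functor}\label{sec:internal}

In this section, $\K$ is the 2-category $\Cat(\E)$ of categories internal to a category $\E$ with finite limits. We reduce the comonadicity of fibrations over $B$ to a condition on one arrow of $\E$.

We use that exponentiable arrows of $\E$ are closed under composition and pullback \citep{Niefield}. We also use the adjunctions
\[\disc\dashv(-)_0\dashv\ch\]
between $\E/B_0$ and the underlying category of $\Cat(\E)/B$. Here $(-)_0$ takes the object of objects and $\disc$ forms discrete categories. For $x\colon X\to B_0$, the functor $\ch x$ is the fully faithful functor into $B$ whose object part is $x$. A marking is an identity-on-objects internal functor $W\to B$, and we write $s_0,t_0\colon W_1\to B_0$ for the domain and codomain maps of $W$. Then
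\begin{equation}\label{eq:objects}
(-)_0\circ M_W\circ\disc\;\cong\;\Sigma_{s_0}t_0^*.
\end{equation}

\begin{theorem}\label{thm:internal}
Let $B$ be a category internal to a category $\E$ with finite limits. The maximal marking of $B$ is comonadic if and only if $\cod\colon B_1\to B_0$ is exponentiable in $\E$. This is also equivalent to the existence of a right 2-adjoint to the forgetful 2-functor from split fibrations over $B$ to $\Cat(\E)/B$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:criterion}, we must show that $M$ has a right 2-adjoint exactly when $\cod$ is exponentiable. If it has one, the left-hand side of \eqref{eq:objects} is a composite of left adjoints. So $t_0=\cod$ is exponentiable, by Lemma~\ref{lem:span} applied to $\E$.

For the converse, embed $\E$ in its topos of presheaves $\widehat\E$, taken in a large enough universe. The Yoneda embedding preserves finite limits and the dependent products that exist. The induced 2-functor $\Cat(\E)\to\Cat(\widehat\E)$ is an isomorphism on hom-categories and commutes with $M$. We first carry out the construction of \citet[Remark~3.6]{EMRS} in the internal language of $\widehat\E$, and then show that the result lies in $\E$.

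Let $F\colon A\to B$. An object of $NA$ over $b$ is a functor $X\colon B/b\to A$ over $B$. It consists of objects $X(g)$ over $\dom g$, for $g$ with codomain $b$, and arrows $X(u,g)\colon X(gu)\to X(g)$ over $u$, such that
\begin{equation}\label{eq:functor}
X(1,g)=1,\qquad X(uu',g)=X(u,g)\,X(u',gu).
\end{equation}
An arrow $X\to X'$ over $f\colon b\to b'$ is a family of vertical arrows $\xi_g\colon X(g)\to X'(fg)$ such that
\begin{equation}\label{eq:natural}
\xi_g\,X(u,g)=X'(u,fg)\,\xi_{gu}.
\end{equation}
Composition is given by $(\xi'\xi)_g=\xi'_{fg}\xi_g$.

Let $G\colon C\to B$. A functor $H\colon MC\to A$ over $B$ gives a functor $C\to NA$ over $B$, sending $c$ to $X_c$ and $k\colon c\to c'$ to $\xi^k$, where
\[X_c(g)=H(g,c),\qquad X_c(u,g)=H(u,1_c),\qquad\xi^k_g=H\bigl((1,k)\colon(g,c)\to(Gk\circ g,c')\bigr).\]
Conversely, given such a functor, put $H(g,c)=X_c(g)$ and $H(u,k)=X_{c'}(u,g')\,\xi^k_g$ for $(u,k)\colon(g,c)\to(g',c')$. This preserves identities. For $(u',k')\colon(g',c')\to(g'',c'')$, equations \eqref{eq:natural} and \eqref{eq:functor} give
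\[H(u',k')H(u,k)=X_{c''}(u',g'')\,X_{c''}(u,g''u')\,\xi^{k'}_{g'u}\,\xi^k_g=H(u'u,k'k).\]
The two constructions are mutually inverse because $(u,k)=(u,1)(1,k)$. For the same reason, a vertical family $\sigma_{g,c}\colon H(g,c)\to H'(g,c)$ is natural exactly when each $\sigma_{-,c}$ is an arrow of $NA$ and these arrows are natural in $c$. The argument uses neither choice nor excluded middle, so $M\dashv N$ on $\Cat(\widehat\E)/B$.

Now let $A$ lie in $\E$ and let $\cod$ be exponentiable. Let $B_n$ be the object of chains of $n$ composable arrows, and $\ell_n\colon B_n\to B_0$ the last vertex map. The map $B_n\to B_{n-1}$ that drops the first arrow is a pullback of $\cod$. Hence each $\ell_n$ is exponentiable, and so is each of its pullbacks $q\colon J\to Z$ in $\E$. For such a $q$, the following two operations stay inside $\E$.
\begin{itemize}
\item Given $Y\to J$ in $\E$, equip $z\in Z$ with a family $(y_j\in Y_j)_{j\in J_z}$. The result is $\Pi_qY$.
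\item Given two parallel arrows of $\E$ out of $J$, restrict to those $z$ such that they agree on all of $J_z$. The result is $\Pi_q$ of their equaliser.
\end{itemize}
To obtain $(NA)_0$, start from $B_0$. Adjoin the families $X(g)$ and $X(u,g)$ using $\ell_1$ and $\ell_2$, and impose \eqref{eq:functor} using $\ell_1$ and $\ell_3$. To obtain $(NA)_1$, start from $(NA)_0\times_{B_0}B_1\times_{B_0}(NA)_0$. Adjoin the family $\xi_g$ using $\ell_1$, and impose \eqref{eq:natural} using $\ell_2$. So $NA$ is isomorphic to a category in $\E$, and the 2-adjunction restricts to $\Cat(\E)/B$.
\end{proof}

To vary $B$, we need an observation that will be used again in Section~\ref{sec:splitting}. By \emph{pointed} we mean having a zero object.

\begin{lemma}\label{lem:enough}
If $\E$ is extensive or pointed, then every object $x\colon X\to Z$ of $\E/Z$ is the equaliser of two maps between split epimorphisms onto $Z$.
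\end{lemma}
\begin{proof}
In the extensive case, take the two maps $X+Z\to X+Z+Z$ that differ in the injection used for $Z$. In the pointed case, take the maps $X\times Z\to Z\times Z$ that send $(a,z)$ to $(xa,z)$ and to $(z,z)$. The second projections are split by means of the zero map.
\end{proof}

\begin{corollary}\label{cor:lcc}
Fibrations over every category internal to $\E$ are comonadic if and only if every split epimorphism of $\E$ is exponentiable. If $\E$ is extensive, this holds if and only if $\E$ is locally cartesian closed.
\end{corollary}
\begin{proof}
Codomain maps are split epimorphisms. Conversely, let $f\colon X\to Z$ have a section $i$. The kernel pair of $f$ is an internal category, and $f$ is the pullback along $i$ of its codomain map $X\times_ZX\to X$. So the first assertion follows from Theorem~\ref{thm:internal}.

Suppose that $\E$ is extensive and that split epimorphisms are exponentiable. We work in a slice $\E/Z$, with terminal object $1$. For any $X$ in it, $X+1$ is exponentiable. If $Y$ has a point $y\colon1\to Y$, the fibre over $y$ of the restriction map $Y^{X+1}\to Y$ represents $\hom(-\times X,Y)$, by distributivity. The objects $Y$ for which this functor is representable are closed under equalisers. By Lemma~\ref{lem:enough}, they are all the objects. So $\E/Z$ is cartesian closed. The other direction is clear.
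\end{proof}

\begin{remarks}\label{rem:internal}
(a) Fibrations over a topological monoid are comonadic exactly when its underlying space is exponentiable. For a Hausdorff space this means locally compact \citep{DK}. So the comonad exists over the additive group $\mathbb R$ and does not exist over $\mathbb Q$.

(b) For $\E=\Cat$, the base is a strict double category. The comonad exists exactly when its target functor satisfies the condition of Theorem~\ref{thm:conduche}.

(c) For $\E$ the category of groups, the comonad exists only over discrete $B$. Indeed, pullback along an exponentiable homomorphism preserves the initial object, so its kernel is trivial.
\end{remarks}

\section{The two splittings of a marked fibration}\label{sec:splitting}

In this section, we extend to all markings in $\Cat(\E)$ the two splittings of \citet[I.2.4]{Giraud71}. In \citep[Theorem~5.4]{EMRS} the right one is obtained by strictifying pseudo-coalgebras. That method is unavailable for a marking that is not comonadic. We adapt instead the direct construction of Giraud and B\'enabou, for which see \citep{Streicher}.

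For the left splitting we argue as in \citep[Remark~5.8]{EMRS}, using \citep[Theorem~4.10]{Lack}, which refines \citep{Power}.

\begin{theorem}[Lack, Power]\label{thm:power}
Let $(\mathcal L,\mathcal R)$ be an enhanced factorisation system on a 2-category, such that $jk\cong1$ implies $kj\cong1$ whenever $j$ is in $\mathcal R$. Let $T$ be a 2-monad that maps $\mathcal L$ into itself. Then the inclusion of strict $T$-algebras into pseudo-algebras has a left 2-adjoint whose unit consists of equivalences.
\end{theorem}

\begin{theorem}\label{thm:splitting}
Let $W$ be a marking of a category $B$ internal to a category $\E$ with finite limits, and let $V\colon\SpFib_W(B)\to\Fib_W(B)$ be the inclusion.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $V$ has a left 2-adjoint whose unit consists of equivalences.
\item If $t_0\colon W_1\to B_0$ is exponentiable in $\E$, then $V$ has a right 2-adjoint whose counit consists of equivalences.
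\item If $\E$ is extensive or pointed and $V$ has a right adjoint, then $t_0$ is exponentiable.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) In $\Cat(\E)/B$, let $\mathcal L$ consist of the functors that are invertible on objects and $\mathcal R$ of the fully faithful ones. This factorisation system is enhanced. Indeed, for a square commuting up to a vertical isomorphism, the diagonal and its 2-cell are forced on objects. The diagonal is then determined on arrows by conjugation and full faithfulness, and it is over $B$ because the isomorphism is vertical. If $j$ is fully faithful and $jk\cong1$, then $jkj\cong j$ gives $kj\cong1$. Since $(MA)_0=W_1\times_{B_0}A_0$, the 2-monad $M$ preserves $\mathcal L$. Apply Theorems~\ref{thm:power} and~\ref{thm:algebras}.

(b) We use generalised elements in $\E$. A natural transformation is cartesian exactly when its components are cartesian at all stages of $\E$. So a $W$-cleavage is just a map $\chi\colon W_1\times_{B_0}A_0\to A_1$ whose values are cartesian liftings; the action of $\alpha$ on arrows is forced by naturality.

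Let $F\colon A\to B$ be a cloven $W$-fibration. An object of $RA$ is an object $a$ of $A$ with a family of cartesian arrows
\[k_w\colon a_w\to a\text{ over }\bar w,\qquad\text{for all $w$ with }t_0w=Fa,\qquad\text{such that }k_1=1_a.\]
These form an object of $\E$. Indeed, a cartesian arrow into $a$ over $\bar w$ is $\chi_{w,a}i$ for a unique vertical isomorphism $i$. So such arrows form an object over $W_1\times_{B_0}A_0$, defined by finite limits. Take its dependent product along the projection to $A_0$, which is a pullback of $t_0$, and impose $k_1=1_a$ by an equaliser. The arrows of $RA$ are defined by requiring $\varepsilon\colon RA\to A$, $(a,k)\mapsto a$, to be fully faithful. Put $RF=F\varepsilon$.

For composable marked arrows $w_1$ and $w$, let $k^w_{w_1}\colon a_{ww_1}\to a_w$ be the unique arrow over $\bar w_1$ such that
\begin{equation}\label{eq:restrict}
k_w\,k^w_{w_1}=k_{ww_1}.
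\end{equation}
It is cartesian by cancellation, and $k^w_1=1$. Define $w^*(a,k)=(a_w,k^w)$, with chosen lifting $k_w\colon(a_w,k^w)\to(a,k)$. This lifting is cartesian because $\varepsilon$ is fully faithful. Uniqueness in \eqref{eq:restrict} gives $k^1=k$ and $(k^w)^{w_1}=k^{ww_1}$. Together with \eqref{eq:restrict} and $k_1=1_a$, this shows that the cleavage is split. By construction, $\varepsilon$ is a 1-cell of $\Fib_W(B)$.

Let $G$ be a split $W$-fibration and $H\colon G\to F$ a 1-cell of $\Fib_W(B)$. A 1-cell $\widehat H\colon G\to RF$ of $\SpFib_W(B)$ with $\varepsilon\widehat H=H$ must be given on objects by
\[\widehat Hx=\bigl(Hx,(H\chi_{w,x})_w\bigr),\]
and on arrows by $H$. These formulas define a functor over $B$, since each $H\chi_{w,x}$ is cartesian and $\chi_{1,x}=1_x$. It preserves the cleavage strictly, as one sees by comparing \eqref{eq:restrict} with $H\chi_{w,x}\circ H\chi_{w_1,w^*x}=H\chi_{ww_1,x}$. Since $\varepsilon$ is fully faithful, 2-cells also lift uniquely. So composition with $\varepsilon$ is an isomorphism
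\[\SpFib_W(B)(G,RF)\cong\Fib_W(B)(VG,F).\]

Finally, $a\mapsto\bigl(1^*a,(\chi_{1,a}^{-1}\chi_{w,a})_w\bigr)$ extends to a functor $r\colon A\to RA$ over $B$ with a vertical isomorphism $\chi_{1,-}\colon\varepsilon r\cong1$. Hence the fully faithful $\varepsilon$ is an equivalence in $\Cat(\E)/B$. Such equivalences preserve cartesian arrows, so $\varepsilon$ is an equivalence in $\Fib_W(B)$.

(c) Let $V\dashv R$, and let $x\colon X\to B_0$ have a section $i$. All arrows of $\ch x$ are cartesian, and lifting $w$ at $a$ to $\bar w\colon i(s_0w)\to a$ gives a $W$-cleavage. Every functor over $B$ from a cloven $W$-fibration to $\ch x$ is then a 1-cell of $\Fib_W(B)$. Using \eqref{eq:objects}, we obtain bijections of hom-sets, natural in $y$ in $\E/B_0$:
\begin{align*}
(\E/B_0)(\Sigma_{s_0}t_0^*y,x)&\cong\Fib_W(B)(M\disc y,\ch x)\\
&\cong\SpFib_W(B)(M\disc y,R\ch x)\\
&\cong(\E/B_0)\bigl(y,(R\ch x)_0\bigr).
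\end{align*}
So $(\E/B_0)(\Sigma_{s_0}t_0^*-,x)$ is representable for every split epimorphism $x$. Representable functors are closed under equalisers, so by Lemma~\ref{lem:enough} the same holds for every $x$. Thus $\Sigma_{s_0}t_0^*$ has a right adjoint, and $t_0$ is exponentiable by Lemma~\ref{lem:span}.
\end{proof}

\begin{remarks}
(a) For the maximal marking and $\E$ extensive or pointed, Theorems~\ref{thm:internal} and~\ref{thm:splitting} show that the right splitting exists if and only if the comonad does. Over the topological group $\mathbb Q$, for instance, there is a left splitting but no right one.

(b) For general markings the two properties differ. When $\E$ is the category of sets, $t_0$ is always exponentiable, so both splittings always exist. This includes the marking of Remarks~\ref{rem:examples}(c), which has no comonad.
\end{remarks}

\begin{thebibliography}{99}

\bibitem[Abell\'an and Blom(2026)]{AB}
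F.~Abell\'an and T.~Blom. Lax-idempotent monads in homotopy theory. arXiv:2610.41904, 2026.

\bibitem[Abell\'an et~al.(2026)Abell\'an, Haugseng, and Martini]{AHM}
F.~Abell\'an, R.~Haugseng, and L.~Martini. Free fibrations, lax colimits and Kan extensions for $(\infty,2)$-categories. arXiv:2602.07604, 2026.

\bibitem[Brown and Spencer(1976)]{BS}
R.~Brown and C.~B. Spencer. Double groupoids and crossed modules. \emph{Cahiers Topologie G\'eom. Diff\'erentielle}, 17:343--362, 1976.

\bibitem[Conduch\'e(1972)]{Conduche}
F.~Conduch\'e. Au sujet de l'existence d'adjoints \`a droite aux foncteurs ``image r\'eciproque'' dans la cat\'egorie des cat\'egories. \emph{C. R. Acad. Sci. Paris S\'er. A}, 275:891--894, 1972.

\bibitem[Day and Kelly(1970)]{DK}
B.~J. Day and G.~M. Kelly. On topological quotient maps preserved by pullbacks or products. \emph{Proc. Cambridge Philos. Soc.}, 67:553--558, 1970.

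\bibitem[Eilenberg and Moore(1965)]{EM}
S.~Eilenberg and J.~C. Moore. Adjoint functors and triples. \emph{Illinois J. Math.}, 9:381--398, 1965.

\bibitem[Emmenegger et~al.(2023)Emmenegger, Mesiti, Rosolini, and Streicher]{EMRS}
J.~Emmenegger, L.~Mesiti, G.~Rosolini, and T.~Streicher. A comonad for Grothendieck fibrations. arXiv:2305.01474, 2023.

\bibitem[Gambino and Kock(2013)]{GK}
N.~Gambino and J.~Kock. Polynomial functors and polynomial monads. \emph{Math. Proc. Cambridge Philos. Soc.}, 154:153--192, 2013.

\bibitem[Giraud(1964)]{Giraud64}
J.~Giraud. M\'ethode de la descente. \emph{Bull. Soc. Math. France M\'em.}, 2, 1964.

\bibitem[Giraud(1971)]{Giraud71}
J.~Giraud. \emph{Cohomologie non ab\'elienne}. Springer, 1971.

\bibitem[Grandis and Par\'e(2004)]{GP}
M.~Grandis and R.~Par\'e. Adjoint for double categories. \emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.}, 45:193--240, 2004.

\bibitem[Gray(1966)]{Gray}
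J.~W. Gray. Fibred and cofibred categories. In \emph{Proc. Conf. Categorical Algebra (La Jolla, 1965)}, pages 21--83. Springer, 1966.

\bibitem[Johnson and Yau(2021)]{JY}
N.~Johnson and D.~Yau. \emph{2-Dimensional Categories}. Oxford University Press, 2021.

\bibitem[Joyal and Street(1993)]{JS}
A.~Joyal and R.~Street. Pullbacks equivalent to pseudopullbacks. \emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.}, 34:153--156, 1993.

\bibitem[Kelly and Lack(1997)]{KL}
G.~M. Kelly and S.~Lack. On property-like structures. \emph{Theory Appl. Categ.}, 3:213--250, 1997.

\bibitem[Kock(1995)]{Kock}
A.~Kock. Monads for which structures are adjoint to units. \emph{J. Pure Appl. Algebra}, 104:41--59, 1995.

\bibitem[Lack(2002)]{Lack}
S.~Lack. Codescent objects and coherence. \emph{J. Pure Appl. Algebra}, 175:223--241, 2002.

\bibitem[Lauda(2006)]{Lauda}
A.~D. Lauda. Frobenius algebras and ambidextrous adjunctions. \emph{Theory Appl. Categ.}, 16:84--122, 2006.

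\bibitem[Lucatelli~Nunes and Tholen(2026)]{LNT}
F.~Lucatelli~Nunes and W.~Tholen. From Grothendieck cofibrations to factorization systems: a formal 2-monadic account. arXiv:2607.27541, 2026.

\bibitem[Mac~Lane and Moerdijk(1992)]{MM}
S.~Mac~Lane and I.~Moerdijk. \emph{Sheaves in Geometry and Logic}. Springer, 1992.

\bibitem[Niefield(1982)]{Niefield}
S.~B. Niefield. Cartesianness: topological spaces, uniform spaces, and affine schemes. \emph{J. Pure Appl. Algebra}, 23:147--167, 1982.

\bibitem[Power(1989)]{Power}
A.~J. Power. A general coherence result. \emph{J. Pure Appl. Algebra}, 57:165--173, 1989.

\bibitem[Riehl and Verity(2021)]{RV}
E.~Riehl and D.~Verity. Cartesian exponentiation and monadicity. arXiv:2101.09853, 2021.

\bibitem[Street(1974)]{Street}
R.~Street. Fibrations and Yoneda's lemma in a 2-category. In \emph{Category Seminar (Sydney, 1972/1973)}, Lecture Notes in Math. 420, pages 104--133. Springer, 1974.

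\bibitem[Street and Verity(2010)]{SV}
R.~Street and D.~Verity. The comprehensive factorization and torsors. \emph{Theory Appl. Categ.}, 23:42--75, 2010.

\bibitem[Streicher(2018)]{Streicher}
T.~Streicher. Fibered categories \`a la Jean B\'enabou. arXiv:1801.02927, 2018.

\end{thebibliography}

\end{document}
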